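# The structure theorem for the Schrödinger problem by a single swap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma$ be a probability measure equivalent to $\mu\otimes\nu$, and suppose that some coupling of $\mu$ and $\nu$ has finite entropy relative to $\gamma$. Then a coupling minimizes this entropy if and only if its density has the form $f(x)g(y)$. We give a short proof that works on arbitrary probability spaces. We take two independent samples from a minimizer and forget which $x$ was paired with which $y$. Two applications of Gibbs' inequality show that the density of the sample must be invariant under exchanging partners, and this is the factorization.

## 1. The theorem and its known proofs

Write $\Pi(\mu,\nu)$ for the set of couplings of $\mu$ and $\nu$, and $\sim$ for equivalence of measures. The relative entropy is $H(\pi|\gamma)=\int h\log h\,d\gamma$ if $\pi=h\gamma$, and $+\infty$ if $\pi\not\ll\gamma$.

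**Theorem 1.** *Let $(X,\mu)$ and $(Y,\nu)$ be probability spaces, and let $\gamma\sim\mu\otimes\nu$ be a probability measure on $X\times Y$. Assume that*
$$\inf_{\pi\in\Pi(\mu,\nu)}H(\pi|\gamma)<\infty .$$
*Then $\pi\in\Pi(\mu,\nu)$ attains this infimum if and only if $\pi\ll\gamma$ and there are measurable real functions $f,g$ such that*
$$\frac{d\pi}{d\gamma}(x,y)=f(x)g(y)\qquad\gamma\text{-a.e.}$$
*In that case $f$ and $g$ can be chosen strictly positive.*

**Theorem 2 (conditional form).** *Let $X,Y$ be Polish and let $\gamma\sim\mu\otimes\nu$ be a probability measure. Denote disintegrations with respect to the first coordinate by $\gamma_x,\pi_x$. Suppose that $\pi$ minimizes $\int H(\pi_x|\gamma_x)\,\mu(dx)$ over $\Pi(\mu,\nu)$, with finite value. Then there is a Borel set $X_0$ with $\mu(X_0)=1$ such that for all $x,z\in X_0$ there is a constant $\alpha>0$ with*
$$\frac{d\pi_x}{d\gamma_x}=\alpha\,\frac{d\pi_z}{d\gamma_z}\qquad\nu\text{-a.e.}$$

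These are Corollary 4.3 and Theorem 4.1 of Backhoff-Veraguas and Pammer [BP]. That paper collects five independent applications of weak transport and does not designate a main theorem. We take as its main theorem this lead result, which it calls the fundamental characterization of optimizers in the Schrödinger problem. We do not treat the other four applications.

Theorem 1 is slightly stronger than the version in [BP], which assumes Polish spaces and, for the "if" part, $H(\pi|\gamma)<\infty$.

### Previous proofs

The result is classical, and the hard direction is "only if". The hypothesis gives no bound on $\log\frac{d\gamma}{d(\mu\otimes\nu)}$. It is not known in advance that the optimal density is positive, and $\log f$ and $\log g$ need not be integrable. The existing proofs known to me follow four routes.

1. **Approximation and closedness.** Csiszár [Cs] proved existence and uniqueness of the minimizer and began this approach. One shows that the logarithm of the optimal density is a limit of sums $\varphi_n(x)+\psi_n(y)$. One must then show that the limit is again such a sum, with measurable summands, and deal with the set where the density vanishes. These points were studied by Borwein and Lewis [BL], Rüschendorf and Thomsen [RT], and Föllmer and Gantert [FG]. Nutz [Nu, Theorem 2.1] gives a streamlined account, which is the simplest complete earlier proof I know.

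2. **Weak transport.** The proof in [BP] imports the $C$-monotonicity theorem for weak transport costs. A first-order argument then shows that the kernels $\pi_x$ are mutually equivalent. Finally, a perturbation is constructed using Borel isomorphism and Lusin's theorem.

3. **Nonlinear monotonicity.** Backhoff-Veraguas, Beiglböck and Conforti [BBC] linearize the problem, in a way that also covers other functionals. They use a consequence of Kellerer's duality theorem, Jankov–von Neumann selection, and a connectivity lemma for transport plans.

4. **Construction of the potentials under extra hypotheses.** Carlier and Laborde [CL] and Di Marino and Gerolin [DG] treat bounded costs $c=-\log\frac{d\gamma}{d(\mu\otimes\nu)}$. Beiglböck, Pammer, Riess and Schrott [BPRS] deduce the factorization from their dual attainment theorem for weak transport, for costs bounded by a sum of integrable functions. These results do not cover all of Theorem 1.

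### What is new

The contribution is the proof of the hard direction in Section 3. It compares the minimizer with one explicit competitor, defined by a conditional expectation. It needs no duality, monotonicity principle, measurable selection, differentiation or approximation. The zero set of the density needs no separate treatment. Beyond basic measure theory, the only input is $\log t\le t-1$. I have not found this argument in the literature.

Several of its ingredients are known.

- Exchanging coordinates between independent samples is the collision step of the quadratic dynamical systems of Rabinovich, Sinclair and Wigderson [RSW] and Caputo and Sinclair [CS, Section 2]. They prove analogues of Boltzmann's H-theorem on finite spaces, and our inequality (4) is a one-step H-theorem of this kind.
- Identity (5) is the two-point case of the *cyclical invariance* of Bernton, Ghosal and Nutz [BGN]. Its equivalence with factorization is well known.
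- The converse in Section 4 is a compact form of a familiar truncation argument; compare [BS, Lemma 1.1], [BP] and [Nu].

## 2. Gibbs' inequality

Densities take values in $[0,\infty)$. We use the conventions $\log0=-\infty$ and $0\cdot(\pm\infty)=0$. For real numbers $p,q\ge0$,
$$p\log q+p-q\le p\log p,\qquad\text{with equality only if }p=q. \tag{1}$$
For $p,q>0$ this is $\log t\le t-1$ at $t=q/p$. The other cases are immediate.

Integrating (1) gives **Gibbs' inequality**. If $p,q$ are probability densities with respect to a probability measure $\lambda$, and the negative part of $p\log q$ is integrable, then
$$\int p\log q\,d\lambda\le\int p\log p\,d\lambda .$$
If the two sides are equal and finite, then $p=q$ $\lambda$-a.e.

## 3. A minimizer has a product density

Let $\pi=h\gamma$ be a minimizer. On $(X\times Y)^2$ put
$$\lambda=\gamma\otimes\gamma,\qquad F(x,y,x',y')=h(x,y)\,h(x',y'),\qquad s(x,y,x',y')=(x,y',x',y).$$
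Let $\mathcal I$ be the $\sigma$-field of measurable sets invariant under the swap $s$, and let
$$G=\mathbb E_\lambda[F\mid\mathcal I].$$
Then $G$ is a probability density with $G\circ s=G$, and
$$\int \Phi\,G\,d\lambda=\int\Phi\,F\,d\lambda\qquad\text{for every measurable }\Phi\ge0\text{ with }\Phi\circ s=\Phi. \tag{2}$$

**Step 1: the competitor.** Let $\bar\pi$ be the average of the two $(X\times Y)$-marginals of $G\lambda$. That is,
$$2\int w\,d\bar\pi=\int\big[w(x,y)+w(x',y')\big]\,G\,d\lambda\qquad\text{for all measurable }w\ge0. \tag{3}$$
If $w$ depends only on $x$, or only on $y$, then the bracket is invariant under $s$. In that case (2) gives $\int w\,d\bar\pi=\int w\,d\pi$. Hence $\bar\pi\in\Pi(\mu,\nu)$.

Both marginals of $G\lambda$ have densities with respect to $\gamma$, so we can write $\bar\pi=k\gamma$. Put $K(x,y,x',y')=k(x,y)\,k(x',y')$.

**Step 2: comparison of entropies.** We have
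$$2H(\bar\pi|\gamma)=\int G\log K\,d\lambda\;\le\;\int G\log G\,d\lambda=\int F\log G\,d\lambda\;\le\;\int F\log F\,d\lambda=2H(\pi|\gamma). \tag{4}$$
Both inequalities are Gibbs' inequality. The first equality is (3) for $w=\log k$, the middle one is (2) for $\Phi=\log G$, and the last is Fubini's theorem. Here (2) and (3) are applied to positive and negative parts separately. The negative parts have finite integrals because $t\log t\ge-1/e$:
$$\int G(\log K)^-d\lambda\le2\int k(\log k)^-d\gamma\le\frac2e,\qquad \int F(\log G)^-d\lambda=\int G(\log G)^-d\lambda\le\frac1e .$$

Since $\pi$ is a minimizer, all terms in (4) are equal and finite. The equality case of the second inequality gives $F=G$ $\lambda$-a.e.

**Step 3: factorization.** The swap $s$ preserves the measure $\mu\otimes\nu\otimes\mu\otimes\nu$, which has the same null sets as $\lambda$. Therefore $F\circ s=G\circ s=G=F$ almost everywhere. This says that
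$$h(x,y)\,h(x',y')=h(x,y')\,h(x',y)\qquad\lambda\text{-a.e.} \tag{5}$$
Since $\gamma(h>0)>0$, Fubini's theorem gives a point $(x',y')$ with $h(x',y')>0$ such that (5) holds for $\gamma$-a.e. $(x,y)$. Then $h(x,y)=f(x)g(y)$ $\gamma$-a.e., with the measurable functions
$$f(x)=h(x,y'),\qquad g(y)=\frac{h(x',y)}{h(x',y')}. \qquad\square$$

## 4. A coupling with a product density is a minimizer

Let $\pi=h\gamma\in\Pi(\mu,\nu)$ with $h(x,y)=f(x)g(y)$. Passing to absolute values, assume $f,g\ge0$. We have $\mu(f=0)=\pi(\{f=0\}\times Y)=0$, and likewise $\nu(g=0)=0$. So we may take $f,g>0$ everywhere, which proves the last assertion of Theorem 1.

Write $\log h(x,y)=u(x)-v(y)$, where $u=\log f$ and $v=-\log g$. Let $T_n(t)=\max(-n,\min(t,n))$ and
$$w_n(x,y)=T_n(u(x))-T_n(v(y)).$$
Then $w_n\to\log h$ pointwise. Since $T_n$ is nondecreasing and $1$-Lipschitz, $w_n$ lies between $0$ and $\log h$.

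Let $\rho=p\gamma\in\Pi(\mu,\nu)$; couplings without a density have infinite entropy. Both summands of $w_n$ are bounded, so $\int w_n\,d\rho=\int w_n\,d\pi$. Applying (1) with $q=e^{w_n}$ gives
$$H(\rho|\gamma)\ge\int\big(p\,w_n+p-e^{w_n}\big)\,d\gamma=\int\big(h\,w_n+1-e^{w_n}\big)\,d\gamma .$$
The last integrand equals $\int_0^{w_n}(h-e^t)\,dt$. It is nonnegative because $w_n$ lies between $0$ and $\log h$. By Fatou's lemma,
$$H(\rho|\gamma)\ge\int(h\log h+1-h)\,d\gamma=H(\pi|\gamma).$$
This completes the proof of Theorem 1. $\square$

## 5. Proof of Theorem 2

Let $r>0$ be a density of $\gamma$ with respect to $\mu\otimes\nu$, and put $m(x)=\int r(x,y)\,\nu(dy)$. For $\mu$-a.e. $x$ we have $0<m(x)<\infty$ and $\gamma_x=r(x,\cdot)\,\nu/m(x)\sim\nu$. Thus the probability measure
$$\tilde\gamma(dx,dy)=\mu(dx)\,\gamma_x(dy)$$
is equivalent to $\mu\otimes\nu$. Its first marginal is $\mu$, so the chain rule for relative entropy reads
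$$H(\rho|\tilde\gamma)=\int H(\rho_x|\gamma_x)\,\mu(dx)\qquad\text{for all }\rho\in\Pi(\mu,\nu).$$

Theorem 1, applied to $\tilde\gamma$, gives $\pi=f(x)g(y)\,\tilde\gamma$ with $f,g>0$. By uniqueness of disintegrations, there is a Borel set $X_0$ of full $\mu$-measure on which $\gamma_x\sim\nu$ and $d\pi_x/d\gamma_x=f(x)\,g$. Take $\alpha=f(x)/f(z)$. In the notation of [BP, Theorem 4.1], the required set is $\Gamma=X_0\times\mathcal P(Y)$. $\square$

## 6. Remark: more than two marginals

The proof of the hard direction extends to $N$ marginals. Let $\gamma\sim\mu_1\otimes\dots\otimes\mu_N$ be a probability measure on $Z=X_1\times\dots\times X_N$. Suppose that $h\gamma$ minimizes $H(\cdot|\gamma)$ among couplings of $\mu_1,\dots,\mu_N$, with finite value.

On $Z^N$ put $\lambda=\gamma^{\otimes N}$ and $F(z^1,\dots,z^N)=\prod_jh(z^j)$. Let $s$ exchange the coordinates $z^1_i$ and $z^i_i$ for every $i\ge2$. Each sum $\sum_j w(z^j_i)$ is invariant under $s$, so Steps 1 and 2 apply with $N$ in place of $2$. As in Step 3, $F=F\circ s$ almost everywhere.

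The $i$-th factor of $F\circ s$ depends on $z^1$ only through $z^1_i$. Fixing $z^2,\dots,z^N$ by Fubini's theorem, with $h(z^j)>0$ for all $j\ge2$, gives $h(x_1,\dots,x_N)=\prod_if_i(x_i)$ almost everywhere.
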